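\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\Cb{\mathbb{C}}
\newcommand\Pb{\mathbb{P}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\Cc{\mathcal{C}}
\newcommand\Dc{\mathcal{D}}
\newcommand\Hc{\mathcal{H}}
\newcommand\Mc{\mathcal{M}}
\newcommand\Nc{\mathcal{N}}
\newcommand\Qc{\mathcal{Q}}
\newcommand\Rc{\mathcal{R}}
\newcommand\Vc{\mathcal{V}}
\newcommand\h{\mathfrak{h}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newcommand\id{\mathrm{id}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\iHom{\underline{\mathrm{Hom}}}
\newcommand\iEnd{\underline{\mathrm{End}}}
\newcommand\FP{\mathrm{FPdim}}
\newcommand\rad{\mathrm{rad}\,}
\newcommand\ext{{\textstyle\bigwedge}}

\title{All boundary theories of the $c=-2$ triplet algebra\\ and of symplectic fermions}
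\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify all simple algebras of boundary fields, up to Morita
equivalence, for the $c=-2$ triplet algebra and for any number $N$ of
pairs of symplectic fermions. They form two copies of a Lagrangian
Grassmannian modulo $\Zb_2$, together with four exceptional families that
exist exactly when $4$ divides $N$. We determine the elementary boundary
conditions and decide which theories have a symmetric disc amplitude. For
the first two families we also compute the open string spectra and the bulk
spaces. The symmetric theories of the triplet algebra form a projective
space $\Pb^3$. Exactly one of its points has the bulk space of Gaberdiel
and Kausch, and this point is the theory of four boundary conditions found
by Gaberdiel and Runkel.
\end{abstract}

\section{Introduction}

A rational chiral algebra admits only finitely many boundary theories, and
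for $su(2)$ their list is the ADE classification. For a logarithmic chiral
algebra the corresponding list may contain continuous families. In this
paper we work it out for the $c=-2$ triplet algebra and for its higher rank
versions, the bosonic parts of $N$ pairs of symplectic fermions.

The local triplet theory was constructed in \cite{GK}. Gaberdiel and Runkel
\cite{GR1} equipped it with four boundary conditions, whose boundary states
agree with those of \cite{KW}, and tested them against a number of
factorisation constraints. They pointed out that the Cardy condition alone
does not single out these four. They also found a three-parameter family of
associative algebras on the representation $\Rc_0$, only one of which
belongs to their theory, and asked what the others mean. Two constants in
their boundary operator product expansion remained undetermined.

Later work extended the diagonal theory to the $(1,p)$ models \cite{GR2}
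and to general finite ribbon categories \cite{FGSS}. Further free field
boundary conditions at $c=-2$, including an $SL(2)$ family of gluing
conditions, were found in \cite{CQS,CR}. There is by now also a general
framework. The bulk space is the full centre of the boundary algebra
\cite{RGW}, boundary conditions form an exact module category \cite{FS},
and special symmetric Frobenius algebras give correlators at all genera
\cite{Woike}; see \cite{SY} for the relation to Lagrangian algebras. This
framework does not say which module categories exist. They have been
classified for supergroups \cite{EO} (see also \cite{GL}), which covers the
untwisted sector of symplectic fermions, and for small quantum $sl(2)$ at
odd roots of unity \cite{NSS}, which does not cover the triplet algebra.
For the full symplectic fermion category, the commutative Lagrangian
algebras are known \cite{DR2}. To our knowledge its module categories have
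not been classified, even for $N=1$.

We give this classification for all $N$, and use it to settle the points
left open in \cite{GR1}. Several ingredients are taken from earlier work.
That the untwisted sector is governed by Clifford algebras is due to
Etingof and Ostrik \cite[\S4]{EO}; we include a short proof in the form we
need. Lagrangian subspaces appear for supergroups in \cite{Mom,BN}. The
division into two cases according to a grading follows \cite{Gal,MM}, and
the commutative algebra used in section~\ref{sec:exc} comes from
\cite{DR2}. What is new is the action of the twisted sector on the Clifford
data, the resulting complete list with its exceptional families, and the
bulk spaces.

\medskip

Section~\ref{sec:sum} states the results. The two main families are
obtained in section~\ref{sec:alg}, and the exceptional ones in
section~\ref{sec:exc}. Disc amplitudes and bulk spaces are the subject of
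section~\ref{sec:bulk}. In section~\ref{sec:trip} we return to the triplet
model, and we conclude in section~\ref{sec:concl}. Two appendices contain
technical arguments.

\section{Summary of results}\label{sec:sum}

\subsection{The chiral structure}\label{sec:chiral}

Let $\h$ be the purely odd space of dimension $2N>0$ spanned by the fermion
zero modes $\chi_a$. The chiral data form the factorisable finite ribbon
category $\Cc=\Cc_0\oplus\Cc_1$ of \cite{Ru,DR1}, for which we use the
conventions of \cite[\S2]{FGR}. For $N=1$ it is known to be the
representation category of the triplet algebra \cite{GaR,CLR,GN}. For $N>1$
it was computed from conformal blocks, and we take it as the definition of
the chiral data. Its equivalence with the modules of the vertex algebra,
conjectured in \cite{DR2}, is not used in our proofs.

An object of the untwisted sector $\Cc_0$ is a finite-dimensional super
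vector space on which $\h$ acts by anticommuting odd operators. An object
of the twisted sector $\Cc_1$ is a finite-dimensional super vector space.
One should think of both as the ground states of a Fock space, whose
bosonic part is a representation of the chiral algebra. The tensor product
is that of super vector spaces, except that the product of $X,Y\in\Cc_1$ is
the free module $\ext\h\otimes_\Cb X\otimes_\Cb Y\in\Cc_0$. The simple
objects are $\one,\Pi\in\Cc_0$ and $T,\Pi T\in\Cc_1$, where $\Pi$ is the
odd line. Their Frobenius--Perron dimensions are $1,1,2^N,2^N$, and
$\FP\,\Cc=2^{2N+2}$. For $N=1$ they correspond to
$\Vc_0,\Vc_1,\Vc_{-1/8},\Vc_{3/8}$, while $\ext\h$ corresponds to $\Rc_0$.

The remaining structure depends on a non-degenerate antisymmetric tensor
$C=\sum C^{ab}\chi_a\otimes\chi_b$, and on a number $\beta$ with
$\beta^4=(-1)^N$. Symplectic fermions have $\beta=e^{-i\pi N/4}$, but we
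allow all four values. Write $\hat C=\sum C^{ab}\chi_a\chi_b$, and let
$\tau$ be the flip of super vector spaces. We need only the following
facts.
\begin{itemize}
\item The associator $X\otimes(Y\otimes Z)\to(X\otimes Y)\otimes Z$ is
trivial in the sectors $000$, $001$ and $100$. In the sector $010$ it is
$\exp C^{(13)}$, where $C$ acts on the first and third factor.
\item The braiding on $\Cc_0$ is $c=\tau\circ\exp(-C)$.
\item The twist is $\theta=\exp(-\hat C)$ on $\Cc_0$ and
$\theta=\beta^{-1}(-1)^F$ on $\Cc_1$, where $(-1)^F$ is the parity. It
obeys $\theta_{X\otimes Y}=c_{Y,X}c_{X,Y}(\theta_X\otimes\theta_Y)$.
\end{itemize}
In particular, the double braiding of $\Pi$ with an object of $\Cc_j$ is
$(-1)^j$.

\subsection{The boundary theories}

The fields on a boundary form an algebra $E$ in $\Cc$, with multiplication
$\mu$. The boundary conditions that can coexist with it form the category
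$\Cc_E$ of right $E$-modules, on which $\Cc$ acts from the left. The open
string spaces are the internal Homs $\iHom(m,n)\in\Cc$. As in the rational
case, we require $E$ to be simple. By \cite{CST} this is equivalent to
$\Cc_E$ being indecomposable and exact, where exact means that projective
objects of $\Cc$ send all objects to projective ones.

A \emph{boundary theory} is an equivalence class of indecomposable exact
module categories, that is, a Morita class of simple algebras. Its
\emph{elementary boundary conditions} are its simple objects $m$. We call
the theory \emph{symmetric} if each algebra $\iEnd(m)$ has a functional
$\lambda:\iEnd(m)\to\one$ for which the disc two-point function
$p=\lambda\circ\mu$ is non-degenerate and cyclic,
\be\label{eq:cyclic}
p=p^\dagger\ ,\qquad p^\dagger:=p\circ c\circ(\theta\otimes\id)\ .
\ee

The classification is in terms of the space $\h\oplus\h$ of left- and
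right-moving zero modes. For $\eta\in\h^*$ put
$C\eta=\sum C^{ab}\chi_a\,\eta(\chi_b)$, and define a symplectic form on
$\h$ by $\sigma(C\eta,x)=\eta(x)$. We give $\h\oplus\h$ the form
$\sigma\oplus(-\sigma)$ and use the coordinates
\be
[x,\eta]:=(x-C\eta\,,\,x+C\eta)\ ,\qquad x\in\h\ ,\quad \eta\in\h^*\ .
\ee
The symplectic product of $[x,\eta]$ and $[x',\eta']$ is
$2(\eta'(x)-\eta(x'))$. The reflection $J(y,y')=(y,-y')$ acts as
\be\label{eq:J}
J[x,\eta]=[-C\eta,-C^{-1}x]\ .
\ee
A Lagrangian subspace $\Lambda\subset\h\oplus\h$ is the same as a subspace
$W\subset\h^*$ with a symmetric form $B$, via
\be\label{eq:Lam}
\Lambda=\big\{\,[x,\eta]\ \big|\ \eta\in W\ ,\ \
\eta'(x)=B(\eta,\eta')\ \text{ for all }\eta'\in W\,\big\}\ .
\ee
Given $\eps\in\Zb_2$, take $U=W$ or $U=W\oplus\Cb e$, whichever has
$\dim U\equiv\eps$ mod $2$. In the second case extend $B$ by $B(e,e)=1$ and
$B(e,W)=0$. Let $A(\Lambda,\eps)$ be the Clifford algebra on the odd space
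$U$,
\be\label{eq:cliff}
uu'+u'u=B(u,u')\,1\ ,\qquad x\cdot\eta=\eta(x)\,1\ ,\qquad x\cdot e=0\ ,
\ee
on which $x\in\h$ acts by odd derivations. It is an algebra in $\Cc_0$.

\begin{theorem}\label{thm:1}
The boundary theories of $\Cc$ are the following.
\begin{itemize}
\item[\rm(a)] The \emph{regular} theories
$\Mc(\Lambda,\eps)=\Cc_{A(\Lambda,\eps)}$. The only equivalences among
them are $\Mc(\Lambda,\eps)\simeq\Mc(J\Lambda,\eps)$.
\item[\rm(b)] The \emph{exceptional} theories, which exist if and only if
$\beta^2=1$; for symplectic fermions this means $4\,|\,N$. In that case
there are exactly two for each $\eps\in\Zb_2$ and each ordered pair
$(L,L')$ of Lagrangian subspaces of $\h$. Their algebras are
$A(L\oplus L',\eps)\oplus\Xi$, with $\Xi\in\Cc_1$ constructed in
section~\ref{sec:exc}. They are inequivalent to each other and to the
regular theories.
\end{itemize}
A regular theory is symmetric if and only if $\eps=0$. Of the two
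exceptional theories for $(L,L',\eps)$, exactly one is symmetric if
$\eps=0$, and neither is if $\eps=1$.
\end{theorem}

The elementary boundary conditions of a regular theory fall into two
classes, which generalise Dirichlet and Neumann. Put
\be
\Delta_\pm=\{(x,\pm x)\,|\,x\in\h\}\ ,\qquad
d_\pm=\dim(\Lambda\cap\Delta_\pm)\ .
\ee
The class $\pm$ has two members, exchanged by $\Pi$, if $d_\pm\equiv\eps$
mod $2$, and one member otherwise. The boundary algebra is
$A(\Lambda,\eps)$ in the class $+$ and $A(J\Lambda,\eps)$ in the class $-$.
With $r=\dim U-d_-$, the open strings between the two classes form
\be\label{eq:mixed}
T\ \text{ or }\ \Pi T\quad(r=0)\ ,\qquad\qquad
2^{\lceil r/2\rceil-1}\,(T\oplus\Pi T)\quad(r>0)\ .
\ee
An exceptional theory has two elementary boundary conditions if
$\dim(L\cap L')\equiv\eps$ mod $2$, and one otherwise.

\subsection{The local theory}

The bulk space of a boundary theory is the full centre
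$Z(E)\in\Cc\boxtimes\Cc^{\rm rev}$, which depends only on the Morita class
of $E$ \cite{Dav,RGW}. Let $\Hc_\omega$ be the Fock space of left- and
right-moving fermions with ground states $\ext(\h\oplus\h)$. Denote by
$\Nc_\Lambda\subset\Hc_\omega^{\rm bos}$ the span of the states obtained by
applying zero modes in $\Lambda$ to fermionic states.

\begin{theorem}\label{thm:2}
The bulk space of $\Mc(\Lambda,\eps)$ is
\be\label{eq:bulk}
\Hc_\omega^{\rm bos}/\Nc_\Lambda\ \oplus\ (T\boxtimes\Pi^{\eps}T)\ \oplus\
(\Pi T\boxtimes\Pi^{\eps+1}T)\ .
\ee
No other boundary theory has an isomorphic bulk space. In particular, if
$\beta^2\neq1$, the bulk space, as a representation of the two chiral
algebras, is a complete invariant of boundary theories.
\end{theorem}

For $N=1$, $\Lambda=\Delta_-$ and $\eps=0$, the space \eqref{eq:bulk} is
that of \cite{GK}. Hence the four boundary conditions of \cite{GR1}, with
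the open string spaces proposed there, form the only boundary theory with
this bulk space.

\section{Operator algebra on the boundary}\label{sec:alg}

Let $\Mc$ be a boundary theory, $m$ a simple object, and
\be
E=\iEnd(m)=A\oplus\Xi\ ,\qquad A\in\Cc_0\ ,\quad\Xi\in\Cc_1\ .
\ee
Then $\Mc\simeq\Cc_E$ \cite[Thm.\,7.10.1]{EGNO}. We first determine $A$.

\subsection{The untwisted boundary fields}\label{sec:untw}

Let $A^\h$ be the subalgebra annihilated by $\h$. Its even part is
$\Hom(m,m)=\Cb$, and its odd part is $K=\Hom(\Pi\otimes m,m)$. By Schur's
lemma, either $K=0$, or $K=\Cb e$ with $e^2$ a non-zero scalar. We claim
that these properties force $A\cong A(\Lambda,\eps)$ for a unique pair
$(\Lambda,\eps)$.

Let $U$ be the space of odd $u\in A$ with $\h\cdot u\subset\Cb1$. The
action of $\h$ defines a map $\iota:U\to\h^*$ with kernel $K$. For
$u,u'\in U$, the even element $uu'+u'u$ is annihilated by $\h$, and so it
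is a scalar $B(u,u')$. Let $W$ be the orthogonal complement of $K$ in $U$,
identified with a subspace of $\h^*$ by $\iota$. Choose a basis $\eta_i$ of
$W$ and elements $x_i\in\h$ with $\eta_j(x_i)=\delta_{ij}$. The $x_i$ and
the left multiplications by $\eta_i$ obey
\be
\{x_i,x_j\}=0\ ,\qquad\{x_i,\eta_j\}=\delta_{ij}\ ,\qquad
\{\eta_i,\eta_j\}=B(\eta_i,\eta_j)\ .
\ee
They generate the Clifford algebra of a non-degenerate form, whose modules
are Fock modules. Therefore $A=\bigoplus_I\eta_IA'$, where $\eta_I$ runs
over ordered monomials and $A'=\bigcap_i\ker x_i$.

Suppose that $A'\neq A^\h$. Since $\h$ acts nilpotently on $A'$, there is a
homogeneous $a\in A'\setminus A^\h$ with $\h\cdot a\subset A^\h$. If $a$ is
odd, then $a\in U\cap A'=K$, a contradiction. If $a$ is even, then
$K=\Cb e$, and the same argument applied to $ae$ gives $ae\in K$. Then $a$
is a scalar, again a contradiction. Thus $A'=A^\h$, and $A$ is the Clifford
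algebra of $(U,B)$. The data $U$, $B$ and $\iota$ were defined
intrinsically, so $(\Lambda,\eps)$ is unique.

The same observation shows that an automorphism of $A$ preserves $U$, $B$
and $\iota$. It is therefore the identity or, if $e$ is present, the
reflection $e\mapsto-e$. We also note that
\be\label{eq:inner}
\eta\,a-(-1)^{|a|}a\,\eta=x\cdot a\qquad
\text{for }[x,\eta]\in\Lambda\ ,\quad a\in A\ ,
\ee
because both sides are odd derivations that agree on $U$.

\subsection{The action of the twisted sector}\label{sec:tw}

Let $A=A(\Lambda,\eps)$, and write $\Cc_A=\Mc_0\oplus\Mc_1$, where $\Mc_j$
consists of the $A$-modules in $\Cc_j$. Both summands are $\Cc_0$-module
categories, and we describe them in a common language.

Consider a vector space $Q$ with a symmetric form $b$ and a linear map
$\rho:Q\to\h$, such that $\ker\rho\cap\rad b=0$. Let $\Qc(Q,b,\rho)$ be the
category of finite-dimensional supermodules over the Clifford algebra
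$\{z,z'\}=b(z,z')$ of $Q$. It is a $\Cc_0$-module category, with $z\in Q$
acting on $X\otimes n$ as $\rho(z)\otimes1+1\otimes z$. In
appendix~\ref{app:cl} we show that it is indecomposable and exact, and that
up to equivalence it depends only on $\dim Q$ mod $2$ and on the Lagrangian
subspace
\be\label{eq:LamQ}
\Lambda(Q,b,\rho)=\big\{\,[\rho(z),\xi]\ \big|\ z\in Q\ ,\ \xi\in\h^*\ ,\
\xi\circ\rho=b(z,\,\cdot\,)\,\big\}\ .
\ee

On a right $A$-module define the odd operators $r_u(n)=(-1)^{|n|}nu$. They
satisfy $\{r_u,r_{u'}\}=-B(u,u')$. In $\Mc_0$ the zero modes act as well,
and $\{x,r_u\}=\iota u(x)$. Hence $\Mc_0=\Qc(\h\oplus U,b_0,\rho_0)$ with
\be
b_0\big((x,u),(x',u')\big)=\iota u(x')+\iota u'(x)-B(u,u')\ ,\qquad
\rho_0(x,u)=x\ .
\ee
The condition in \eqref{eq:LamQ} reads $\xi=\iota u$ and
$\iota u'(x)=B(u,u')$ for all $u'\in U$. This forces $u\in W$ and
reproduces \eqref{eq:Lam}. The invariants of $\Mc_0$ are thus
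$(\Lambda,\eps)$.

The radical of $b_0$ is the annihilator of $W$ in $\h$. It has dimension
$d_+$, and $b_0$ has rank $\dim U+\dim W$. So $\Mc_0$ has two simple
objects if $e$ is absent, that is, if $d_+\equiv\eps$, and one otherwise.
Simple objects have dimension $2^{\dim U}$, and so they are $A$ and
$\Pi\otimes A$. Both have internal End isomorphic to $A$, since the
braiding gives an algebra isomorphism $\Pi\otimes E\otimes\Pi^*\cong E$ for
any algebra $E$.

An object of $\Mc_1$ is simply a supermodule over $A$. However, the action
of $A$ on $X\otimes n$, for $X\in\Cc_0$, involves the inverse associator
$\exp(-C^{(13)})$. Two zero modes annihilate $u\in U$, so only the first
order contributes,
\be
(v\otimes n)\,u=v\otimes nu-(-1)^{|v|+|n|}\,(C\iota u)v\otimes n\ .
\ee
In other words, $r_u$ acts as $-C\iota u\otimes1+1\otimes r_u$, and
\be
\Mc_1=\Qc(U,-B,-C\iota)\ .
\ee
Now the condition in \eqref{eq:LamQ} says that $u=\eta\in W$ and
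$\xi(C\eta')=B(\eta,\eta')$ for all $\eta'\in W$. As $C$ is antisymmetric,
this means $[-C\xi,\eta]\in\Lambda$. The corresponding vector in
\eqref{eq:LamQ} is $[-C\eta,\xi]=J[-C\xi,\eta]$, by \eqref{eq:J}. We
conclude that
\be\label{eq:key}
\Mc_1\ \text{ has the invariants }\ (J\Lambda,\eps)\ .
\ee
It is therefore equivalent to the category of
$A(J\Lambda,\eps)$-modules in $\Cc_0$.

\subsection{The regular theories}\label{sec:reg}

A $\Cc$-module category is exact as soon as it is exact over $\Cc_0$.
Indeed, any $P\in\Cc_1$ is a direct summand of $(P\otimes P^*)\otimes P$,
and $P\otimes P^*$ is projective in $\Cc_0$. Hence $\Mc(\Lambda,\eps)$ is
exact. It is indecomposable because $\Cc_1$ exchanges $\Mc_0$ and $\Mc_1$.
For the same reason, the internal End of each of its simple objects lies in
$\Cc_0$.

By section~\ref{sec:tw}, these internal Ends are $A(\Lambda,\eps)$ in
$\Mc_0$ and $A(J\Lambda,\eps)$ in $\Mc_1$. Either algebra reconstructs the
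module category, and the set formed by the two is an invariant of it.
Together with section~\ref{sec:untw}, this shows that the theories with
$\Xi=0$ are exactly those of Theorem~\ref{thm:1}(a).

The count of elementary boundary conditions follows as well. For $n\in\Mc_1$
simple, $\iHom(A,n)=n$ is a simple supermodule over $A$. The radical of $B$
consists of the $\eta$ with $[0,\eta]\in\Lambda$, and so has dimension
$d_-$. Thus $B$ has rank $r$, which gives \eqref{eq:mixed}.

\section{The exceptional theories}\label{sec:exc}

\subsection{Reduction to invertible bimodules}

Now suppose that $\Xi\neq0$, so that there is a surjection
$X\otimes m\to m$ with $X\in\Cc_1$. For any $Y\in\Cc_1$, the object
$Y\otimes m$ is then a quotient of $(Y\otimes X)\otimes m$, where
$Y\otimes X\in\Cc_0$. Every simple object of $\Mc$ is therefore a
subquotient of some $Y'\otimes m$ with $Y'\in\Cc_0$. So $\Mc$ is
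indecomposable and exact already over $\Cc_0$, which distinguishes it from
the regular theories.

By \cite[Thm.\,7.10.1]{EGNO} applied to $\Cc_0$, taking the untwisted part
$n\mapsto n_0$ is an equivalence $\Cc_E\to\Mc_0$. Its left adjoint is
$-\otimes_AE$, and so $n_0\otimes_AE\to n$ is always an isomorphism.
Taking $n=T\otimes E$ shows that multiplication gives an isomorphism
\be\label{eq:strong}
\Xi\otimes_A\Xi\xrightarrow{\ \sim\ }A\ .
\ee
Thus $\Xi$ is an invertible object in the finite tensor category $\Dc_A$ of
$A$-bimodules. The functor $-\otimes_A\Xi$ is an equivalence
$\Mc_0\to\Mc_1$ of $\Cc_0$-module categories, and \eqref{eq:key} implies
$J\Lambda=\Lambda$. Decomposing into eigenspaces of $J$, we get
\be
\Lambda=L\oplus L'\ ,\qquad L,L'\subset\h\ \text{ Lagrangian}\ .
\ee

Conversely, let $E=A\oplus\Xi$ be any algebra that satisfies
\eqref{eq:strong}. Then $-\otimes_AE$ and $n\mapsto n_0$ are inverse
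equivalences, and $\Cc_E$ is a boundary theory by section~\ref{sec:reg}.
Its simple objects are those of $\Mc_0$, which gives their number since
$d_+=\dim(L\cap L')$. They all have internal End isomorphic to $E$. We must
therefore classify these algebras up to isomorphism.

Let $G$ be the group of isomorphism classes of invertible objects of
$\Dc_A$. Its untwisted part is
\be\label{eq:G0}
G_0=\{A,\Pi\otimes A\}\ ,
\ee
for any $(\Lambda,\eps)$. To see this, note that an invertible bimodule in
$\Cc_0$ is simple as a right module. It is therefore $A$ or $\Pi\otimes A$,
with the left action twisted by an automorphism. If $e$ is absent, there is
no non-trivial automorphism. If $e$ is present, there is one, but then
$A\cong\Pi\otimes A$ as right modules. In both cases $|G_0|\le2$. The two
bimodules in \eqref{eq:G0} are distinct, because $A$ has no non-zero odd
invariant that supercommutes with everything.

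Hence $|G|\le4$, and $G$ is abelian. In particular, twisting both actions
by an automorphism of $A$, which is conjugation in $G$, does not change the
class of $\Xi$. The map \eqref{eq:strong} is unique up to a scalar, which
can be absorbed by rescaling $\Xi$. It is associative exactly when the
associator of $\Dc_A$ is trivial on $\{A,\Xi\}$. So the exceptional
theories with data $(L,L',\eps)$ are in bijection with the \emph{twisted
elements of $G$ that have order two and trivial associator}.

\subsection{The associator}

We compute $G$ and its associator from a commutative subalgebra. Let
$S\subset A$ be generated by the $\eta\in\h^*$ with $C\eta\in L$. For these
we have $[-C\eta,\eta]=(-2C\eta,0)\in\Lambda$. Thus $\eta\in W$, and
$B(\eta,\eta')=-\eta'(C\eta)=0$ because $L$ is isotropic. So $S$ is an
exterior algebra on $N$ generators, namely $S=A(L\oplus L,N\bmod 2)$.

From the braiding and \eqref{eq:inner} we find
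\be
\mu\circ c\,(\eta\otimes a)=(-1)^{|a|}a\eta-(C\eta)\cdot a=\eta a\ .
\ee
By the hexagon identity this extends to products of generators, so that
\be\label{eq:central}
\mu\circ c_{S,A}=\mu\quad\text{on }S\otimes A\ .
\ee
In particular $S$ is commutative. Since $L$ is isotropic, $\hat C$ acts on
$S$ as zero, and $\theta_S=\id$. The local $S$-modules, those whose action
is unchanged by the double braiding, therefore form a braided category
under $\otimes_S$. It inherits the twist from $\Cc$ \cite{Par,KO}.

Let $R$ be the object $T$, with the generators of $S$ acting as zero. By
the balancing identity, the double braiding on $T\otimes S$ is the parity
of $S$, and so $R$ is local. By appendix~\ref{app:dim}, its dimension in
$\Dc_S$ is $\FP\,T/\FP\,S=1$, and so it is invertible. In view of
\eqref{eq:G0} for $S$, the local modules
\be\label{eq:four}
S\ ,\qquad\Pi\otimes S\ ,\qquad R\ ,\qquad\Pi\otimes R
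\ee
form a group of order four.

For $Y$ in this group, let $q(Y)$ be the scalar by which $c_{Y,Y}$ acts on
$Y\otimes_SY$. One has $q(Y\otimes_SY)=q(Y)^4$. If $Y$ has order two, the
associator on $\{S,Y\}$ is the sign $q(Y)^2$ \cite[\S8.4]{EGNO}. Clearly
$q(\Pi\otimes S)=-1$. Now let $Y$ be $R$ or $\Pi\otimes R$. Then
$\theta_Y=\pm\beta^{-1}$, while $Y\otimes_SY$ is $S$ or $\Pi\otimes S$ and
has trivial twist. The balancing identity gives
\be
q(Y)^2=\beta^2\ .
\ee
If $Y$ has order two and trivial associator, it follows that $\beta^2=1$.
Conversely, if $\beta^2=1$, then $q(Y\otimes_SY)=1$. This excludes
$Y\otimes_SY\cong\Pi\otimes S$, so $Y$ has order two, and its associator is
trivial.

It remains to transport this to $\Dc_A$. By \eqref{eq:central}, $A$ is an
algebra in the monoidal category of $S$-modules. Local modules have a
half-braiding in that category \cite{Sch}, and so $Y\mapsto Y\otimes_SA$ is
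a monoidal functor from local $S$-modules to $\Dc_A$. It preserves the two
sectors and sends $\Pi\otimes S$ to $\Pi\otimes A\not\cong A$. It therefore
identifies the group \eqref{eq:four}, together with its associator, with
$G$. Hence there is no exceptional theory if $\beta^2\neq1$. If
$\beta^2=1$, there are exactly two for each $(L,L',\eps)$, given by
\be\label{eq:Xi}
\Xi=R\otimes_SA\qquad\text{and}\qquad\Xi=\Pi\otimes R\otimes_SA\ .
\ee
This proves Theorem~\ref{thm:1}(b).

\section{Disc amplitudes and bulk fields}\label{sec:bulk}

\subsection{Two-point functions on the disc}\label{sec:disc}

Let $p:A\otimes A\to\Pi^j$ be a morphism in $\Cc_0$. Invariance under $\h$
gives $p\circ C=-p\circ(\hat C\otimes1)$, and hence
$p\circ\exp(-C)\circ(\theta\otimes\id)=p$. Applying this to $p\circ\tau$
shows that $p^\dagger=p\circ\tau$. In the untwisted sector,
\eqref{eq:cyclic} thus says that $\lambda$ is a supertrace.

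Filter $A=A(\Lambda,\eps)$ by the number of generators. The action of $\h$
and the supercommutators with $U$ lower the degree. Their images together
span all elements of degree less than $\dim U$, as one sees by identifying
$A$ with $\ext U$ through antisymmetrisation. Up to scale there is
therefore exactly one invariant supertrace, the Berezin integral
\be\label{eq:ber}
\lambda:A\longrightarrow\Pi^\eps\ ,
\ee
which picks out the top coefficient. Its pairing is non-degenerate, since
this holds for the associated graded algebra $\ext U$. So $A$ is a
symmetric Frobenius algebra exactly when $\eps=0$. This settles the regular
theories.

For an exceptional algebra $E=A\oplus\Xi$, any functional vanishes on
$\Xi$. So we again need $\eps=0$, and the functional is \eqref{eq:ber}. The
pairing $p$ is then non-degenerate on $E$, because $\Xi$ is an invertible
bimodule. Consequently $p^\dagger=p\circ(\nu\otimes\id)$ for an algebra
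automorphism $\nu$ of $E$, the Nakayama automorphism \cite{FSt}. It is the
identity on $A$. On $\Xi$ it is therefore a scalar $s$, and $s^2=1$ by
\eqref{eq:strong}.

The other algebra in \eqref{eq:Xi} is the subalgebra
$A\oplus(\Pi\otimes\Xi)$ of the braided tensor product
$(\one\oplus\Pi)\otimes E$. When we compute $p^\dagger$ on
$\Pi\otimes\Xi$, the double braiding of $\Pi$ with $\Xi$ occurs twice, once
from $c$ and once from $\theta$, and these two signs cancel. What remains
is $s\,c_{\Pi,\Pi}\,\theta_\Pi=-s$. Hence exactly one of the two algebras
is symmetric, and the proof of Theorem~\ref{thm:1} is complete.

\subsection{The untwisted bulk fields}

The full centre is characterised as follows \cite{Dav,RGW}. Morphisms
$X\boxtimes Y\to Z(E)$ are the same as maps $f:X\otimes Y\to E$ that are
central in the sense that
\be\label{eq:fc}
\mu\circ(f\otimes\id)=\mu\circ(\id\otimes f)\circ\gamma\ ,\qquad
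\gamma=(c_{X,E}\otimes\id)\circ(\id\otimes c_{E,Y}^{-1})\ .
\ee
The same holds for general objects of $\Cc\boxtimes\Cc^{\rm rev}$. Take
$E=A=A(\Lambda,\eps)$, and let $Z_{ij}$ be the part of $Z(A)$ in
$\Cc_i\boxtimes\Cc_j$. Since $A$ is untwisted, $Z_{01}=Z_{10}=0$.

An object $V$ of $\Cc_0\boxtimes\Cc_0$ is a module over $\ext(\h\oplus\h)$
with separate left and right parities. The map $f:V\to A$ is even for the
total parity, and obeys $x\cdot f(v)=f((x,x)v)$. It is enough to impose
\eqref{eq:fc} on the generators of $A$. For $e$ the condition says that $f$
takes values in the Clifford algebra of $W$. For $\eta\in W$ we have
\be
\gamma(v\otimes\eta)=(-1)^{|v|}\big(\eta\otimes v
 -1\otimes(C\eta,-C\eta)v\big)\ ,
\ee
and so \eqref{eq:fc} becomes
\be
\eta f(v)-(-1)^{|v|}f(v)\eta=f\big((C\eta,-C\eta)v\big)\ .
\ee
If $[x,\eta]\in\Lambda$, the left side equals $f((x,x)v)$ by
\eqref{eq:inner}. The condition is therefore $f([x,\eta]v)=0$, that is,
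$f$ factors through $V/\Lambda V$.

The annihilator of $W$, acting diagonally, is contained in $\Lambda$, and
so acts as zero on $V/\Lambda V$. As an $\h$-module, the Clifford algebra
of $W$ is $\ext W$, the dual of the free module over
$\ext(\h/\mathrm{ann}\,W)$. So $f$ is determined by its constant term,
which may be any even functional on $V/\Lambda V$:
\be\label{eq:Z00}
\Hom(V,Z_{00})=(V/\Lambda V)^*_{\rm even}=\Hom(V,K_\Lambda)\ ,\qquad
K_\Lambda=\ext\big((\h\oplus\h)/\Lambda\big)\ .
\ee
In the last Hom only the total parity is retained. We have used that
$K_\Lambda$ is self-dual, since it has an even number $2N$ of generators.

Thus $Z_{00}$ is the image of $K_\Lambda$ under the adjoint of the functor
that forgets the separate parities. The corresponding representation of the
chiral algebras is the bosonic part of the Fock space over $K_\Lambda$,
which is $\Hc_\omega^{\rm bos}/\Nc_\Lambda$. If we forget the separate
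parities again, $Z_{00}$ becomes $K_\Lambda\oplus K_{J\Lambda}$. Two
consequences follow. First, $\FP\,Z_{00}=2^{2N+1}$. Second, $Z_{00}$
determines the set $\{\Lambda,J\Lambda\}$, which consists of the
annihilators in $\h\oplus\h$ of these two indecomposable summands.

\subsection{The twisted bulk fields}

By appendix~\ref{app:dim}, $\FP\,Z(A)=2^{2N+2}$. Each simple object of
$\Cc_1\boxtimes\Cc_1$ has dimension $2^{2N}$, so $Z_{11}$ is a sum of two
of them. For $X=Y=\Pi$, the map $\gamma$ is trivial on $\Cc_0$. Hence
$Z(A)$ is invariant under tensoring with $\Pi\boxtimes\Pi$, and the two
summands differ by this object.

To find them, let $X,Y\in\Cc_1$ be simple, and let $f\neq0$ be central. Let
$p$ be the pairing defined by \eqref{eq:ber}. It is non-degenerate and
obeys $p=p^\dagger$ for both values of $\eps$. Then
$g=p\circ(f\otimes\id)$ is non-zero, and \eqref{eq:fc} gives
\be
g=p\circ(\id\otimes f)\circ\gamma
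 =g\circ c_{A,X\otimes Y}\circ(\theta_A\otimes\id)\circ\gamma\ .
\ee
In terms of
$\tilde g=g\circ(\id\otimes c_{A,Y}):(X\otimes A)\otimes Y\to\Pi^\eps$,
this reads
\be
\tilde g=\tilde g\circ\big(c_{A,X}c_{X,A}(\id\otimes\theta_A)\otimes\id\big)
 =\theta_X^{-1}\ \tilde g\circ(\theta_{X\otimes A}\otimes\id)\ .
\ee
A morphism from the product of two twisted objects to $\Pi^\eps$ is a
bilinear form of parity $\eps$. Since $\theta=\beta^{-1}(-1)^F$ on $\Cc_1$,
it follows that
$\tilde g\circ(\theta_{X\otimes A}\otimes\id)=(-1)^\eps\theta_Y\,\tilde g$.
Therefore $\theta_X=(-1)^\eps\theta_Y$, or $Y\cong\Pi^\eps X$. This proves
\eqref{eq:bulk}, and shows that $Z_{11}$ determines $\eps$.

Finally, by \eqref{eq:Z00} every regular bulk space contains
$\Pi\boxtimes\Pi$ as a subobject. An exceptional one does not. Indeed, a
map $\Pi\otimes\Pi\to E$ is a multiple of the unit, while $\gamma=-1$ on
$\Xi$, so \eqref{eq:fc} forces the map to vanish. This completes the proof
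of Theorem~\ref{thm:2}.

\section{The triplet model}\label{sec:trip}

\subsection{The space of boundary theories}

For $N=1$ there are no exceptional theories. A plane in $\h\oplus\h$ has
Pl\"ucker coordinates $(t,g,t')$, where $g$ is a $2\times2$ matrix and
$tt'=\det g$. It is Lagrangian if $t=t'$, and $J$ acts by $g\mapsto-g$. The
symmetric theories are therefore parametrised by the point $[g]\in\Pb^3$.

If $\det g\neq0$, we can normalise $g$ to lie in $SL(2,\Cb)$, and $\Lambda$
is the graph of $\pm g$. The bulk space is that of \cite{GK}, with the
right-moving fermions rotated by $g$; these rotations are the gluing
matrices of \cite{CR}. Here $d_\pm=\dim\ker(g\mp1)$. So there are four
elementary boundary conditions, unless $g$ or $-g$ is unipotent and
different from $1$, in which case there are three.

On the quadric $\det g=0$ we have $\Lambda=L\oplus L'$. One zero mode of
each chirality then vanishes on the ground states, and $L_0$ is
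diagonalisable in the bulk. There are four elementary boundary conditions
if $L\neq L'$, and two if $L=L'$. In the first case the boundary fields
form $\Rc_0$, so the boundary theory is logarithmic although the bulk is
not. This phenomenon was observed for the ghost system in \cite{CQS}.

\subsection{The algebras on $\Rc_0$}

The ground states of $\Rc_0$ are $\omega$, $v^\pm=\chi_0^\pm\omega$ and
$\Omega=\chi^-_0\chi^+_0\omega$, where the fermionic states are included as
in section~\ref{sec:chiral}. After a shift of $\omega$ by a multiple of
$\Omega$, the algebras of \cite[App.\,F]{GR1} are labelled by a traceless
matrix
\be
\mathsf m=\begin{pmatrix}m_{22}&m_{23}\\ m_{32}&-m_{22}\end{pmatrix}\ ,
\qquad C_\omega=-\det\mathsf m\ .
\ee
Their leading operator product is
$\omega(x)\omega(0)=(C_\omega-\log^2x)\,\Omega-2\log x\;\omega+\cdots$.

The multiplication in $\Cc$ is the intertwiner on ground states at $x=1$
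\cite{Ru}. In \cite[Apps.\,D, F]{GR1}, multiplication by $\omega$ is the
map $M$ that acts as $\mathsf m$ on $(v^+,v^-)$ and obeys $M\Omega=\omega$.
Multiplication by $v^\pm$ is $\chi_0^\pm M-M\chi_0^\pm$. This gives
\be\label{eq:GRcl}
v^+v^+=-m_{32}\,\Omega\ ,\qquad v^-v^-=m_{23}\,\Omega\ ,\qquad
v^\pm v^\mp=m_{22}\,\Omega\pm\omega\ ,
\ee
which is the algebra \eqref{eq:cliff} with $W=\h^*$ and $\eps=0$.

The relation $\theta=e^{-2\pi iL_0}$, with $L_0=\chi_0^-\chi_0^+$ on ground
states, fixes
$C=i\pi(\chi^-_0\otimes\chi^+_0-\chi^+_0\otimes\chi^-_0)$. Hence
$Cv^\pm=-i\pi\chi_0^\pm$. For $\eta=v^\pm$, the solution of \eqref{eq:Lam}
is $x=-2\,\mathsf m\chi_0^\pm$. We obtain
\be
J\Lambda=\big\{\big((i\pi-2\mathsf m)y\,,\,(i\pi+2\mathsf m)y\big)\ \big|\
y\in\h\big\}\ .
\ee
Every algebra in the family therefore belongs to a symmetric boundary
theory. If $C_\omega\neq-\pi^2/4$, it is the theory with
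\be
g=\frac{i\pi+2\mathsf m}{i\pi-2\mathsf m}\ ,\qquad\text{so that}\qquad
C_\omega=\frac{\pi^2}{4}\,\frac{2-\mathrm{tr}\,g}{2+\mathrm{tr}\,g}\ .
\ee
If $C_\omega=-\pi^2/4$, it lies on the quadric. By Theorem~\ref{thm:1}, two
distinct members $\mathsf m$ and $\mathsf m'$ are Morita equivalent exactly
when $\mathsf m\,\mathsf m'=-\pi^2/4$. This answers the question raised in
the conclusions of \cite{GR1}.

It was shown in \cite{GR1} that $\Vc_{-1/8}$ can be a space of boundary
changing fields only if $\det\mathsf m=0$. This left $m_{23}$ and $m_{32}$
open. By section~\ref{sec:tw}, a module structure on $\Vc_{-1/8}$ is a
representation of \eqref{eq:GRcl} on $\Cb^{1|0}$. The odd generators act
as zero on this space, and so
\be
m_{22}=m_{23}=m_{32}=0\ .
\ee
Since $M$ determines the intertwiner, this fixes the operator product on
the Neumann boundary to all orders. For non-zero nilpotent $\mathsf m$, the
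smallest space of boundary changing fields is instead
$\Vc_{-1/8}\oplus\Vc_{3/8}$, by \eqref{eq:mixed}.

\section{Conclusions}\label{sec:concl}

We have listed all boundary theories of the symplectic fermion category.
Apart from the exceptional families at $4\,|\,N$, such a theory is given by
a sign and by the Lagrangian subspace of zero modes that is divided out in
the bulk. Its elementary boundary algebras are Clifford algebras, and it is
determined by its bulk space. The theory of \cite{GR1} is the point $g=1$
of the resulting $\Pb^3$.

Our statements concern boundary algebras, their modules, their disc
amplitudes and their full centres. We have not constructed correlators on
surfaces of higher genus, and we have not computed the bulk spaces of the
exceptional theories. It would be natural to do both, and to extend the
classification to the $(1,p)$ triplet algebras with $p>2$, whose untwisted
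sector is no longer described by Clifford algebras.

\appendix

\section{Modules over Clifford algebras}\label{app:cl}

Let $(Q,b,\rho)$ be as in section~\ref{sec:tw}. The Clifford algebra of $Q$
is the tensor product of $\ext(\rad b)$ with the separable Clifford algebra
of a non-degenerate form of rank $k=\mathrm{rank}\,b$. Its simple
supermodules have dimension $2^{\lceil k/2\rceil}$. There are two of them,
exchanged by $\Pi$, if $k$ is even, and one if $k$ is odd. In particular,
$\Qc(Q,b,\rho)$ is indecomposable over $\Cc_0$.

A module is projective if it is free over $\ext(\rad b)$. A projective
$P\in\Cc_0$ is free over $\ext\h$. As $\rho$ is injective on $\rad b$, it
is also free over $\ext(\rad b)$, and the same then holds for $P\otimes n$.
This proves exactness.

Next we reduce $Q$ to a normal form. Suppose that $0\neq z_0\in\ker\rho$ is
isotropic. Since $z_0\notin\rad b$, there is an isotropic $z_1$ with
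$b(z_0,z_1)=1$. Let $Q'$ be the orthogonal complement of $z_0$ and $z_1$,
with the restrictions of $b$ and $\rho$. It again satisfies
$\ker\rho\cap\rad b=0$. The two vectors generate
$\mathrm{End}(\Cb^{1|1})$, and so $n\mapsto\ker(z_0|_n)$ is an equivalence
from modules for $Q$ to modules for $Q'$. It commutes with the action of
$\Cc_0$, because $z_0$ acts on $X\otimes n$ as $1\otimes z_0$.

This step does not change \eqref{eq:LamQ}. If $\xi\circ\rho=b(z,\cdot)$ on
$Q$, then $b(z,z_0)=0$. So $z=z'+tz_0$ with $z'\in Q'$, and we have
$\rho(z)=\rho(z')$ and $\xi\circ\rho=b(z',\cdot)$ on $Q'$. Conversely, a
solution $(z',\xi)$ for $Q'$ extends to $Q$ with $t=\xi(\rho(z_1))$. The
parity of $\dim Q$ is also unchanged.

After finitely many steps, $\ker\rho$ has no non-zero isotropic vector. It
is then zero or a non-degenerate line. Its orthogonal complement is mapped
isomorphically to a subspace $Y\subset\h$, and \eqref{eq:LamQ} becomes
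\be
\big\{\,[y,\xi]\ \big|\ y\in Y\ ,\ \ \xi|_Y=b(y,\,\cdot\,)\,\big\}\ .
\ee
This Lagrangian subspace determines $Y$ and $b|_Y$, and the parity of
$\dim Q$ decides whether the line is present. The normal form, which is
that of \cite{EO}, thus depends only on these two invariants.

\section{Two dimension formulae}\label{app:dim}

Let $A$ be a simple algebra in $\Cc$. The first formula is
\be
\FP_{\Dc_A}Y=\FP_\Cc\,Y\,/\,\FP_\Cc\,A\ ,\qquad Y\in\Dc_A\ .
\ee
The functions $n\mapsto\FP_\Cc\,n$ and $n\mapsto\FP_\Cc(n\otimes_AY)$ on
the Grothendieck group of $\Cc_A$ are positive common eigenvectors for the
action of $\Cc$. By the Perron--Frobenius theorem they are proportional.
The factor is additive, multiplicative and positive in $Y$, and so equals
$\FP_{\Dc_A}Y$. Setting $n=A$ gives the formula. An object of dimension one
is invertible.

The second formula is $\FP\,Z(A)=\FP\,\Cc$. By factorisability and
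Schauenburg's equivalence \cite{Sch}, $\Cc\boxtimes\Cc^{\rm rev}$ is the
Drinfeld centre of $\Dc_A$. Central maps $V\to A$ are the same as bimodule
maps $V\otimes A\to A$. Hence $Z(A)$ is the image of the unit under the
right adjoint of the forgetful functor to $\Dc_A$. That functor is
surjective, and $\FP\,\Dc_A=\FP\,\Cc$ \cite[\S\S7.13, 7.16]{EGNO}. By
\cite[Lem.\,6.2.4]{EGNO},
\be
\FP\,Z(A)=(\FP\,\Cc)^2/\FP\,\Dc_A=\FP\,\Cc\ .
\ee

\end{document}
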